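# The quaternionic contact Obata theorems in dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Petkov and Vassilev proved two Obata-type sphere theorems for quaternionic contact manifolds of dimension at least eleven and left dimension seven open. We classify all complete seven-dimensional quaternionic contact manifolds that carry a non-constant solution of their Hessian equation, with no assumption on compactness, curvature or torsion. There are exactly three simply connected models. One is an explicit structure with non-zero torsion on $S^4\times\mathbb R^3$, whose compact quotients include $S^4$-bundles over hyperbolic 3-manifolds. We also show that, in dimension seven, the Lichnerowicz estimate and its rigidity statement both fail without the Paneitz-type hypothesis under which they are known.

## 1. Introduction

Let $(M,H,g)$ be a connected quaternionic contact (qc) manifold of dimension $4n+3$. It has local contact forms $\eta_s$, Reeb fields $\xi_s$ and fundamental forms $\omega_s$, for $s=1,2,3$. As usual, in dimension seven the existence of Reeb fields is part of the definition [D].

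Let $\nabla$ be the Biquard connection [B], $S$ the normalized qc scalar curvature, and $T=T^0$ the symmetric trace-free torsion tensor. *Complete* refers to the Riemannian metric $\hat g=g+\sum\eta_s^2$. An *isomorphism* is a diffeomorphism preserving $H$ and $g$. On a compact manifold, $\lambda_1$ is the first positive eigenvalue of the sub-Laplacian. The qc Obata equation is
$$\nabla^2f(X,Y)=-f\,g(X,Y)-\sum_{s=1}^3df(\xi_s)\,\omega_s(X,Y),\qquad X,Y\in H.\tag{1}$$

### Previously known results

For $n\ge2$, Ivanov, Petkov and Vassilev [IPV3] proved that a complete qc manifold with a non-constant solution of (1) is homothetic to the 3-Sasakian sphere. They deduced that the Lichnerowicz-type estimate of [IPV1] is an equality only on the sphere. They left both statements open for $n=1$.

For $n=1$ the Lichnerowicz-type hypothesis is
$$6Sg+10T\ge k_0g,\qquad k_0>0.\tag{2}$$

- On a compact manifold, (2) implies $\lambda_1\ge k_0/3$, provided that the Paneitz-type *$P$-function* of the eigenfunctions is non-negative [IPV2].
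- Under the same extra hypothesis, Mohamed and Vassilev [MV] proved that equality forces the sphere. Their proof uses compactness, (2) and the $P$-function in addition to (1).
- Petkov [P] obtained the estimate under a different hypothesis, which involves derivatives of the torsion.

To my knowledge, it was not known which complete 7-manifolds admit a non-constant solution of (1), nor whether the hypothesis on the $P$-function can be removed. We answer both questions.

### New results

Let $g_0$ be the horizontal metric of the unit 3-Sasakian sphere $S^7=\{(q,p)\in\mathbb H^2:|q|^2+|p|^2=1\}$. On the complement of the 2-sphere $S^2=\{q=0,\ \operatorname{Re}p=0\}$, define real-analytic functions $\ell>0$ and $\chi\in[-\frac\pi6,\frac\pi6]$ by
$$|q|^2+2\sqrt{-1}\operatorname{Re}p=\ell\,e^{3\sqrt{-1}\chi}.$$
Consider three models, each with the standard distribution $H$.

| Model | Manifold | $g$ | $f$ | $S$ |
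|---|---|---|---|---|
| I | $S^7$ | $g_0$ | $\operatorname{Re}p$ | $2$ |
| II | $S^7$ | $4g_0$ | $\lvert q\rvert^2-\lvert p\rvert^2$ | $\frac12$ |
| III | $S^7\setminus S^2$ | $\dfrac{4g_0}{3\ell\cos\chi}$ | $\sqrt3\tan\chi$ | $\dfrac12-\dfrac{6(1-f^2)}{(3+f^2)^2}$ |

**Theorem A.** *The three models are complete and satisfy (1). Conversely, let $M$ be a complete seven-dimensional qc manifold with a non-constant smooth solution $f$ of (1). After multiplying $f$ by a constant, the universal cover of $(M,f)$ is isomorphic to exactly one of the models. In case I, $M$ itself is the sphere.*

*Model III is diffeomorphic to $S^4\times\mathbb R^3$ and has $T\not\equiv0$. For every torsion-free cocompact lattice $\Gamma\subset SL_2(\mathbb C)$ it descends, together with $f$, to an $S^4$-bundle over the closed hyperbolic manifold $\Gamma\backslash SL_2(\mathbb C)/SU(2)$.*

Together with [IPV3], this classifies the complete solutions of (1) in every dimension $4n+3\ge7$. It also gives the sharp form of the sphere theorem in dimension seven.

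**Corollary.** *Let $(M,f)$ be as in Theorem A.*

1. *$M$ is the unit 3-Sasakian sphere if and only if $S>\frac12$ at some point, and if and only if some $df(\xi_s)$ is non-zero at some point.*
2. *If $S>-\frac16$ everywhere, then $M$ is homothetic to a quotient of the 3-Sasakian sphere.*

*The constants $\frac12$ and $-\frac16$ are optimal.*

Part 1 contains the theorem of [MV]. Indeed, their hypotheses, normalized by $k_0=12$, give (1) by [IPV2, Remark 4.1], and the trace of (2) gives $S\ge2$.

For a compact qc 7-manifold, let $k_0(g)$ be the largest real number with $6Sg+10T\ge k_0(g)\,g$.

**Theorem B.** *There are qc metrics $g$ on $S^7$, conformal and arbitrarily $C^\infty$-close to $g_0$, with $0<\lambda_1(g)<k_0(g)/3$. There is also a metric conformal to $g_0$ with $\lambda_1(g)=k_0(g)/3$ and $T\not\equiv0$. The latter is not homothetic to the 3-Sasakian sphere.*

Thus the hypothesis on the $P$-function cannot be dropped from [IPV2] or from [MV].

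## 2. Conventions and quoted facts

From now on $n=1$. We write $\langle\cdot,\cdot\rangle=g$, so that $\omega_s=\langle I_s\cdot,\cdot\rangle$. Let $V=\operatorname{span}(\xi_s)$ and $\Delta u=\operatorname{tr}_H\nabla^2u$. The symbol $[\cdot]_0$ denotes the symmetric trace-free part of a bilinear form on $H$. The vectors $X,Y,Z$ are horizontal, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

We also regard $T$ as an endomorphism of $H$. Being symmetric and trace-free, it satisfies $\sum_s I_sTI_s=T$.

We use the following facts from [B, D, IMV1, IV]. Facts (F1)–(F3) are collected in [IPV3, §2].

**(F1)** $\nabla$ preserves $H$, $V$, $\hat g$ and the identification $\xi_s\mapsto I_s$. We have
$$\nabla\xi_i=-\alpha_j\otimes\xi_k+\alpha_k\otimes\xi_j,\qquad 2\rho_i=d\alpha_i+\alpha_j\wedge\alpha_k.$$
The curvature $R$ acts on $V$ as the cross product with $2\rho$. On $H$, the operator $R-\sum\rho_sI_s$ commutes with all $I_s$.

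**(F2)** The torsion of $\nabla$ is given by
$$\operatorname{Tor}(X,Y)=2\sum\omega_s(X,Y)\xi_s,\qquad \operatorname{Tor}(\xi_s,X)=T_sX,\qquad \operatorname{Tor}(\xi_i,\xi_j)=-S\xi_k+B_k,$$
where $T_s=\frac14(I_sT-TI_s)$ and $B_k$ is horizontal.

**(F3)** For an orthonormal basis $E_a$ of $H$,
$$\rho_s(X,Y)=\tfrac12\big[T(X,I_sY)-T(I_sX,Y)\big]-S\omega_s(X,Y),$$
$$\sum_a\langle R(E_a,Y)Z,I_sE_a\rangle=-\langle Y,\ 3TI_sZ+I_sTZ+2SI_sZ\rangle .$$

**(F4)** If $T=0$ and $S$ is constant, then $B_s=0$ ([IMV1, Theorem 4.9], or [IV, Theorem 3.1]).

**(F5)** For $h>0$, the forms $\eta_s/h$ define a qc structure with metric $\bar g=g/h$. By [IMV2, §3], where the factor is written $2h$,
$$\bar T=T+h^{-1}[\nabla^2h]_0,\qquad \bar S=hS+\tfrac12\Delta h-\tfrac32h^{-1}|\nabla h|^2 .$$

Apply the first formula of (F5) to both sides of $g/(hu)=\bar g/u$. This gives, for positive $u$ and hence for all $u$,
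$$[\bar\nabla^2u]_0=h^{-1}[\nabla^2(hu)-u\nabla^2h]_0=h^{-2}[\nabla(h^2du)]_0.\tag{3}$$

The admissible frames $(\xi_1,\xi_2,\xi_3)$ form an $SO(3)$-bundle. When differentiating a tensorial identity at a point, we use a frame with $\alpha_s=0$ there. The value of the frame at that point can be prescribed freely.

## 3. The models

By (F2), the skew part of (1) holds for every function. So (1) is equivalent to $\nabla^2f(X,X)=-f|X|^2$.

On $(S^7,g_0)$ we have $T=0$ and $S=2$, the metric $\hat g$ is round, and $\nabla^2u(X,X)$ agrees with the round Hessian. Put $x=2\operatorname{Re}p$ and $y=|q|^2$. Since $H=\ker(\bar q\,dq+\bar p\,dp)$, we have $|dq(X)|^2=(1-y)|X|^2$ and $|dp(X)|^2=y|X|^2$. Hence
$$\begin{gathered}\nabla^2x(X,X)=-x|X|^2,\qquad\nabla^2y(X,X)=(2-4y)|X|^2,\\ |\nabla x|^2=4y,\quad|\nabla y|^2=4y(1-y),\quad\langle\nabla x,\nabla y\rangle=-2xy,\quad|\nabla\operatorname{Re}q|^2=1-y.\end{gathered}\tag{4}$$
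A constant rescaling does not change $\nabla$. Thus Models I and II satisfy (1) and have the stated $S$.

**Model III satisfies (1).** Here $\bar g=g_0/h$ with $h=\frac34\ell\cos\chi$. Let $\vartheta=y\,dx-x\,dy=3\ell^2d\chi$. By (4),
$$[\nabla\vartheta]_0=0,\qquad|\vartheta|_H^2=4y\ell^2.$$
Since $h^2df=\frac{3\sqrt3}{16}\vartheta$, equation (3) gives $\bar\nabla^2f(X,X)=\mu\,\bar g(X,X)$ for some function $\mu$. Also $|\nabla\chi|^2=4\cos3\chi/(9\ell)$, so
$$|\bar\nabla f|_{\bar g}^2=h|\nabla f|^2=\frac{\cos3\chi}{\cos^3\chi}=1-f^2 .$$
Differentiating along $\bar\nabla f$ gives $\mu=-f$ on the dense set $\{q\ne0\}$, hence everywhere.

**Symmetry and completeness of Model III.** Identify $S^7$ with the null right quaternionic lines of the form $(v,v)=|v_1|^2+|v_2|^2-|v_3|^2$ on $\mathbb H^3$, by $q=v_1v_3^{-1}$ and $p=v_2v_3^{-1}$. A curve is horizontal exactly when $(v,\dot v)=0$. Its squared $g_0$-speed is then $(\dot v,\dot v)/|v_3|^2$.

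Put $\zeta=v_3+\sqrt{-1}\,v_2\in\mathbb H\otimes\mathbb C=M_2(\mathbb C)$. Then
$$\det\zeta=|v_3|^2-|v_2|^2+2\sqrt{-1}\operatorname{Re}(v_2\bar v_3).$$
On the null cone this equals $|v_3|^2\ell e^{3\sqrt{-1}\chi}$.

Let $SL_2(\mathbb C)$ fix $v_1$ and multiply $\zeta$ on the left. This action is right $\mathbb H$-linear. It preserves $\det\zeta$, hence also $(v,v)=|v_1|^2-\operatorname{Re}\det\zeta$. It therefore preserves $H$, $\chi$ and $g_0/\ell=(\dot v,\dot v)/|\det\zeta|$. So it acts on Model III by isomorphisms that preserve $f$.

Normalize $|\det\zeta|=1$ and write $\zeta=e^{3\sqrt{-1}\chi/2}\zeta_0$ with $\zeta_0\in SL_2(\mathbb C)$. This gives an equivariant diffeomorphism
$$S^7\setminus S^2\cong SL_2(\mathbb C)\times_{SU(2)}\{(v_1,\chi):|v_1|^2=\cos3\chi,\ |\chi|\le\pi/6\}.$$
The right side is an $S^4$-bundle over hyperbolic 3-space, so it is diffeomorphic to $S^4\times\mathbb R^3$. The action is isometric and cocompact, so $\hat g$ is complete. The compact quotients in Theorem A also follow. The formulas for $S$ and $T$ are obtained in §6.

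## 4. Consequences of the Hessian equation

Let $M$ be complete and let $f$ be a non-constant solution of (1). Write $G=\nabla f$ for the horizontal gradient, and put
$$r=|G|,\qquad f_s=df(\xi_s),\qquad w=\sum f_s\xi_s,\qquad K=f+\sum f_sI_s .$$
Then (1) says that $\nabla_XG=-KX$. Note that $K+K^*=2f$.

Put $G_s=\nabla_{\xi_s}G$, and define $Q_s\in H$ by $\langle Q_s,X\rangle=\nabla^2f(X,\xi_s)$. By (F2), $Q_s=G_s+T_sG$. We repeatedly use the Ricci identity
$$\nabla^2_{A,A'}-\nabla^2_{A',A}=R(A,A')-\nabla_{\operatorname{Tor}(A,A')}.$$

Formulas (5) and (6) below follow the computations in [IPV3, §3] and [MV, §2]. We derive them to show that only (1) is needed.

**Lemma 1.** *$G$ is an eigenvector of $T$ wherever $G\neq0$, and*
$$Q_i=-\tfrac{2S-1}3I_iG-\tfrac49I_iTG-\tfrac23TI_iG.\tag{5}$$

*Proof.* We have $\nabla_XK=\langle G,X\rangle+\sum\langle Q_s,X\rangle I_s$. The Ricci identity gives
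$$R(X,Y)G=(\nabla_YK)X-(\nabla_XK)Y+2\sum\omega_s(X,Y)G_s.\tag{6}$$
Put $X=E_a$, pair with $I_iE_a$ and sum over $a$. By (F3),
$$-I_iG+4Q_i+\sum_sI_sI_i(Q_s-2G_s)=-3TI_iG-I_iTG-2SI_iG .$$
Let $\Sigma=\sum I_sQ_s$. Using $G_s=Q_s-T_sG$, $I_sI_i=-I_iI_s-2\delta_{is}$ and $\sum I_sT_s=-T$, we get
$$6Q_i+I_i\Sigma=(1-2S)I_iG-2I_iTG-4TI_iG.$$
Applying $I_i$ and summing gives $\Sigma=(2S-1)G+\frac23TG$. This proves (5).

Now put $X=G$ and $Y=I_iG$ in (6), and pair with $G$. This gives $r^2\langle Q_i+2G_i,G\rangle=0$. By (5) and (F2),
$$\langle Q_i,G\rangle=-\tfrac29T(G,I_iG),\qquad\langle G_i,G\rangle=\tfrac5{18}T(G,I_iG).$$
Hence $T(G,I_iG)=0$ for each $i$. The vectors $I_iG$ span $G^\perp$, so $G$ is an eigenvector. ∎

Let $\mathcal Z=\{G=0\}$ and $M^*=M\setminus\mathcal Z$. On $M^*$ put $e_0=G/r$ and $e_s=I_se_0$. Let $e^0,e^s$ be the dual forms, extended by zero on $V$. A *gradient line* is a maximal integral curve of $e_0$. As in the Riemannian case [O], these curves carry the global argument.

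**Lemma 2.**

(a) *A solution of (1) is determined by its 1-jet at one point.*

(b) *$\mathcal Z$ is a closed submanifold of codimension four, and $T=0$ on $\mathcal Z$. In particular $M^*$ is connected and dense.*

(c) *Each gradient line has an arclength parameter $\theta\in(0,\pi)$ with $f=-\kappa\cos\theta$ and $r=\kappa\sin\theta$, for a constant $\kappa>0$. It converges at both ends to points of $\mathcal Z$.*

*Proof.* (a) By (1) and (5), the triple $(f,G,w)$ satisfies a homogeneous linear ODE along every horizontal curve. By Chow's theorem, any two points are joined by a piecewise smooth horizontal curve.

(b) At $o\in\mathcal Z$, part (a) gives $(f,w)\ne0$, so $K$ is invertible. Thus $G$ is transverse to the zero section of $H$.

Let $\gamma$ be a curve with $\gamma(0)=o$ and $\dot\gamma(0)=X\neq0$. Then $G(\gamma(t))/t\to-KX$. By Lemma 1 and continuity, $KX$ is an eigenvector of $T_o$. So every non-zero vector is an eigenvector of the trace-free operator $T_o$, and $T_o=0$.

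(c) We have $e_0f=r$ and $e_0r=-f$, which gives the formulas. By completeness, the curve converges at each end of its parameter interval. It can be continued unless $r=0$ at the limit. ∎

By Lemma 1, on $M^*$ we can write
$$Te_0=3\tau e_0,\qquad T(e_s,e_t)=-\tau\delta_{st}+\sigma_{st},$$
with $\sigma$ symmetric and trace-free. By Lemma 2(b), $\tau$ and $|\sigma|$ extend continuously by zero to $\mathcal Z$. Equations (5) and (F2) become
$$Q_s=-r\sum_t\Lambda_{st}e_t,\qquad T_sG=r\sum_t\big(\tau\delta_{st}-\tfrac14\sigma_{st}\big)e_t,\tag{7}$$
where
$$\Lambda=a\,\mathrm{Id}+\tfrac23\sigma,\qquad a=\tfrac13(2S-1+2\tau).$$
The function $a$ is continuous on $M$.

Next we compute $\langle R(\xi_i,X)G,X\rangle$ in two ways. The Ricci identity gives
$$R(\xi_i,X)G=-(\nabla_{\xi_i}K)X-\nabla_XG_i-KT_iX .$$
The horizontal part of the first Bianchi identity is
$$R(\xi_i,X)Y-R(\xi_i,Y)X=(\nabla_YT_i)X-(\nabla_XT_i)Y-2\omega_j(X,Y)B_k+2\omega_k(X,Y)B_j .$$
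Put $Y=G$ and pair both equations with $X$. We obtain
$$\begin{aligned}-f_i|X|^2-\langle\nabla_XG_i,X\rangle-\langle KT_iX,X\rangle={}&\langle(\nabla_GT_i)X,X\rangle-\langle(\nabla_XT_i)G,X\rangle\\&+2\langle I_jG,X\rangle\langle B_k,X\rangle-2\langle I_kG,X\rangle\langle B_j,X\rangle .\end{aligned}\tag{8}$$

**Lemma 3.** *The functions $a$, $|\sigma|$ and $|w|$ are constant on gradient lines. Consequently $\sigma\equiv0$.*

*Proof.* By (7), $G(|w|^2)=2\sum f_s\langle Q_s,G\rangle=0$.

Fix a point of $M^*$ and a frame that diagonalizes $\sigma$ there. Put $Y=I_iG$. At this point $Q_i$, $T_iG$ and $G_i$ are multiples of $Y$. Polarize (8) and evaluate on the pair $(G,Y)$. The $B$-terms vanish, because $G$ and $Y$ are orthogonal to $I_jG$ and $I_kG$. We get
$$-\langle\nabla_GG_i,Y\rangle-\langle\nabla_YG_i,G\rangle-\langle KT_iG,Y\rangle-\langle KT_iY,G\rangle=\langle(\nabla_GT_i)G,Y\rangle-\langle(\nabla_YT_i)G,G\rangle .$$
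By (7), $\langle G_i,G\rangle$ and $\langle T_iG,G\rangle$ vanish identically. Differentiating them along $Y$ gives
$$\langle\nabla_YG_i,G\rangle=\langle G_i,KY\rangle,\qquad\langle(\nabla_YT_i)G,G\rangle=2\langle T_iG,KY\rangle.$$
Since $\nabla_GQ_i=\nabla_GG_i+(\nabla_GT_i)G-T_iKG$, it follows that
$$\begin{aligned}\langle\nabla_GQ_i,Y\rangle&=-\langle G_i,KY\rangle-\langle KT_iG,Y\rangle+2\langle T_iG,KY\rangle-\langle T_iY,(K+K^*)G\rangle\\&=-f\langle G_i,Y\rangle-f\langle T_iG,Y\rangle=-f\langle Q_i,Y\rangle .\end{aligned}$$
Also $\langle Q_i,\nabla_GY\rangle=-\langle Q_i,I_iKG\rangle=-f\langle Q_i,Y\rangle$, and $G(r^2)=-2fr^2$. Hence $\Lambda_{ii}=-r^{-2}\langle Q_i,Y\rangle$ satisfies $G(\Lambda_{ii})=0$ at the point.

As $\Lambda$ is diagonal there, $G$ annihilates the frame-independent functions $\operatorname{tr}\Lambda=3a$ and $|\Lambda|^2=3a^2+\frac49|\sigma|^2$. Finally, $|\sigma|\to0$ at the ends of each gradient line by Lemma 2, so $\sigma\equiv0$. ∎

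On $M^*$ we now have
$$T=\tau(4e^0\otimes e^0-g),\qquad T_s=\tau(e^0\otimes e_s+e^s\otimes e_0),\qquad Q_s=-aI_sG.\tag{9}$$
Put $m_{st}=\nabla^2f(\xi_s,\xi_t)$. The Ricci identity for $w$ reads
$$\langle\nabla_XQ_i,Y\rangle-\langle\nabla_YQ_i,X\rangle=2\Big(f_k\rho_j-f_j\rho_k-\sum_sm_{si}\omega_s\Big)(X,Y).\tag{10}$$

**Lemma 4.** *Either $a\equiv1$ and $\{w\ne0\}$ is dense, or $a\equiv0$ and $w\equiv0$.*

*Proof.* At a point of $\mathcal Z$ we have $G=0$ and $T=0$. There $a=(2S-1)/3$ and $\rho_s|_H=-S\omega_s$. Differentiating (5) at this point gives $\nabla_XQ_i=aI_iKX$. So the left side of (10) is $2a(f\omega_i+f_j\omega_k-f_k\omega_j)(X,Y)$.

Comparing coefficients, for all cyclic permutations, gives $m_{ij}=-m_{ji}=(S-a)f_k$. On the other hand, $m_{ij}-m_{ji}=-df(\operatorname{Tor}(\xi_i,\xi_j))=Sf_k$. Thus $(S-2a)w=0$ on $\mathcal Z$. So $S=2$ and $a=1$ at every point of $\mathcal Z$ where $w\ne0$.

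By Lemmas 2(c) and 3, $a=1$ on the closure $C$ of $\{w\neq0\}$. On the open set $M\setminus C$ we have $Q_s=0$, so $a=0$ by (9) and continuity. Since $a$ is continuous and $M$ is connected, $C=M$ or $C=\emptyset$. ∎

## 5. The case $a\equiv1$

Here $Q_i=-I_iG$, so the left side of (10) is a linear combination of the $\omega_s$. By (F3) and (9),
$$\rho_s|_H=-2\tau\,e^0\wedge e^s+(\tau-S)\omega_s.$$
So (10) shows that the decomposable form $\tau\,e^0\wedge(f_ke^j-f_je^k)$ is a linear combination of the $\omega_s$. Every non-zero such combination is non-degenerate on $H$. Hence $\tau w=0$, and $\tau\equiv0$ by density.

Therefore $T=0$ and $S=2$, and $B_s=0$ by (F4). The torsion is now parallel and $V$-valued.

The Bianchi identity gives $R(\xi,\xi')X=0$ and $R(\xi,X)Y=R(\xi,Y)X$ for vertical $\xi,\xi'$. The tensor $\langle R(\xi,X)Y,Z\rangle$ is thus symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes.

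Let $I_0=\mathrm{Id}$, and define
$$R^0(X,Y)Z=\sum_{\beta=0}^3\big(\langle I_\beta Y,Z\rangle I_\beta X-\langle I_\beta X,Z\rangle I_\beta Y\big)-2\sum_s\omega_s(X,Y)I_sZ .$$
Since $\rho_s|_H=-2\omega_s$, the operator $R(X,Y)-R^0(X,Y)$ on $H$ commutes with all $I_s$. By (6) it annihilates $G$. Therefore it vanishes on $M^*$, and hence on $M$.

By (F1), the action of $R$ on $H$ determines its action on $V$. Thus $R$ and $\operatorname{Tor}$ are parallel. They are given by the same formulas as on Model I, to which the same argument applies.

The connection is geodesically complete, since its geodesics have constant $\hat g$-speed. For complete simply connected manifolds with parallel torsion and curvature, a linear isomorphism of tangent spaces that matches these tensors extends to an affine diffeomorphism [KN, Ch. VI, Theorem 7.8]. Start from a linear isometry that matches $H$, the $I_s$ and the $\xi_s$. Since $H$ and $g$ are parallel, we obtain an isomorphism of the universal cover of $M$ with $(S^7,g_0)$.

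Linear functions on $S^7$ solve (1) and realize every 1-jet at a point. By Lemma 2(a), the lift of $f$ is linear. Up to $Sp(2)$ and scaling it is $\operatorname{Re}p$. Every deck transformation fixes its unique maximum point, so the deck group is trivial. Thus $(M,f)$ is Model I.

## 6. The case $w\equiv0$

Now
$$K=f,\qquad Q_s=0,\qquad S=\tfrac12-\tau,\qquad G_s=-T_sG=-\tau I_sG.$$
The function $f^2+r^2$ has zero horizontal derivative, so it is constant. Scale $f$ so that $f^2+r^2=1$. On $M^*=\{|f|<1\}$ write
$$f=-\cos\theta,\qquad r=\sin\theta,\qquad c=\cot\theta.$$
Then $e^0=d\theta$, and
$$\nabla e_0=\sum_s(ce^s-\tau\eta_s)\otimes e_s.\tag{11}$$

### Structure equations

Let $X=\sum_{\beta=0}^3 X_\beta e_\beta$. From $G_i=-T_iG=-\tau I_iG$, (9) and (11),
$$\begin{gathered}(\nabla_XT_i)G=-\nabla_XG_i+fT_iX,\qquad\langle\nabla_XG_i,X\rangle=-r\,d\tau(X)X_i,\\ \langle(\nabla_GT_i)X,X\rangle=2r\,e_0(\tau)X_0X_i .\end{gathered}$$
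So (8) reduces to
$$X_i\sum_{s=1}^3X_s\,e_s(\tau)=X_j\langle B_k,X\rangle-X_k\langle B_j,X\rangle .$$
Taking $X=e_i$ gives $e_i(\tau)=0$. The right side therefore vanishes for all $X$. This forces $B_s=be_s$ for a single smooth function $b$ on $M^*$.

Regard $\eta=(\eta_s)$ and $e=(e^s)$ as $V$-valued forms. Write $(u\times v)_i=u_j\wedge v_k-u_k\wedge v_j$. Let $Du=du+\alpha\times u$ be the exterior covariant derivative, so that $D^2u=2\rho\times u$.

The exterior derivative of a 1-form is its skew-symmetrized covariant derivative plus its composition with $\operatorname{Tor}$. Using (F2), (9), (11) and $e_s=I_se_0$, we find
$$\begin{aligned}D\eta&=2\,d\theta\wedge e+e\times e-\tfrac S2\,\eta\times\eta,\\ De&=d\theta\wedge(ce-2\tau\eta)+c\,e\times e-\tau\,\eta\times e+\tfrac b2\,\eta\times\eta .\end{aligned}\tag{12}$$

### An ODE along gradient lines

Consider the following frame-independent forms, where the sums are cyclic:
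$$\Omega=\sum e^i\wedge\eta_i,\qquad\Phi_0=e^1\wedge e^2\wedge e^3,\qquad\Phi_1=\sum\eta_i\wedge e^j\wedge e^k,$$
$$\Phi_2=\sum e^i\wedge\eta_j\wedge\eta_k,\qquad\Phi_3=\eta_1\wedge\eta_2\wedge\eta_3 .$$
By (12),
$$d(\Omega/r)=r^{-1}\big(-6\Phi_0+2c\,\Phi_1+(\tfrac12-3\tau)\Phi_2+3b\,\Phi_3\big).\tag{13}$$

Let $\mathcal L$ be the Lie derivative along $e_0$. In a frame with $\alpha(e_0)=0$, (12) gives $\mathcal L\eta=2e$ and $\mathcal Le=ce-2\tau\eta$. Hence $\mathcal L(\Omega/r)=0$, and
$$\mathcal L\Phi_0=3c\Phi_0-2\tau\Phi_1,\qquad\mathcal L\Phi_1=6\Phi_0+2c\Phi_1-4\tau\Phi_2,$$
$$\mathcal L\Phi_2=4\Phi_1+c\Phi_2-6\tau\Phi_3,\qquad\mathcal L\Phi_3=2\Phi_2 .$$
Since $\mathcal L$ commutes with $d$, it annihilates (13). The coefficients of $\Phi_2$ and $\Phi_3$ give
$$e_0(\tau)=2b-\tfrac83c\tau,\qquad e_0(b)=cb+\tau(1-6\tau).$$

Use $f\in(-1,1)$ as the variable on a gradient line, and put $z=b/r$ and $\nu=\tau/r^2$. With primes denoting $d/df$,
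$$\tau=(1-f^2)\nu,\qquad\tau'=2z+\tfrac83f\nu,\qquad z'=\nu(1-6\tau).\tag{14}$$
The smooth tensor $T$ vanishes at both endpoints of the line. So $|\tau|\le C\sin\theta$ for a constant $C$, and
$$\int_{-1}^1|\nu|\,df=\int_0^\pi\frac{|\tau|}{\sin\theta}\,d\theta<\infty.$$

**Lemma 5.** *System (14) has exactly two solutions on $(-1,1)$ with $\nu\in L^1$. They are $\nu=z=0$ and*
$$\nu=\frac6{(3+f^2)^2},\qquad z=-\frac{2f(27+f^2)}{(3+f^2)^3}.$$

*Proof.* Substitution shows that both are solutions. We show that there are at most two.

Given a solution, consider the linear equation $u''+4\nu u=0$. For each solution $u$ of it, put
$$J(u)=(1-f^2)u'^3+2fuu'^2-(1-6\tau)u^2u'-4zu^3 .$$
Differentiating and using (14),
$$J(u)'=(6\tau'-16f\nu-12z)\,u^2u'+4\big(\nu(1-6\tau)-z'\big)u^3=0 .$$
Choose solutions $u_1,u_2$ with $u_1u_2'-u_2u_1'=1$. Then $F(t_1,t_2)=J(t_1u_2-t_2u_1)$ is a binary cubic form with constant coefficients. The solution $u_1(f_0)u_2-u_2(f_0)u_1$ has value $0$ and derivative $1$ at $f_0$. Evaluating $J$ on it at $f_0$ shows that
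$$F(u_1,u_2)=1-f^2 .$$

Since $\nu\in L^1$, the functions $u_1,u_2$ extend to $C^1$ functions on $[-1,1]$ with Wronskian $1$. Write $(u_1,u_2)=\varrho(\cos\psi,\sin\psi)$, with $\varrho>0$ on $[-1,1]$. Put $F_0(\psi)=F(\cos\psi,\sin\psi)$. Then $\varrho^2\psi'=1$ and $\varrho^3F_0(\psi)=1-f^2$, so
$$F_0(\psi)^{-2/3}d\psi=(1-f^2)^{-2/3}df.\tag{15}$$

Thus $\psi(-1)<\psi(1)$ are consecutive zeros of $F_0$. Both are simple, because the right side of (15) is integrable. Since $F$ is odd, they differ by at most $\pi$. We may change the basis $u_1,u_2$ by $SL_2(\mathbb R)$, and there are two cases.

- *They differ by less than $\pi$.* Move the sector between them to the first quadrant. Then $F=t_1t_2(\kappa_1t_1+\kappa_2t_2)$ with $\kappa_1,\kappa_2>0$. A diagonal change gives $F=\kappa\,t_1t_2(t_1+t_2)$, with $0\le\psi\le\pi/2$.
- *They differ by $\pi$.* Move the sector to the upper half-plane. Then $F$ is $t_2$ times a positive definite quadratic form. A triangular change gives $F=\kappa\,t_2(t_1^2+t_2^2)$, with $0\le\psi\le\pi$.

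In each case, integrating (15) over the whole interval determines $\kappa>0$. Then (15) determines $\psi(f)$, hence $\varrho$, hence $\nu=-u_2''/(4u_2)$, and finally $z$ by (14). ∎

Since $M^*$ is connected and $\nu$ is continuous, the same alternative holds on all gradient lines. Hence
$$\tau\equiv0\qquad\text{or}\qquad\tau\equiv\frac{6(1-f^2)}{(3+f^2)^2}.\tag{16}$$
In each alternative, $\tau$, $b$ and $S$ are prescribed functions of $\theta$.

### Uniqueness of the geometry

**Lemma 6.** *Let $(M,f)$ and $(N,f_N)$ be complete simply connected solutions with $w\equiv0$, normalized as above, that satisfy the same alternative in (16). Suppose that $(N,f_N)$ is real-analytic. Then there is an isomorphism $M\to N$ carrying $f$ to $f_N$.*

*Proof. Local step.* On the bundle of admissible frames over $M^*$, the ten forms $d\theta,e^s,\eta_s,\alpha_s$ are a coframe. We claim that its structure functions are prescribed functions of $\theta$.

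For $de$ and $d\eta$ this is (12). Applying $D$ to (12), and using (12) again, expresses $\rho\times\eta$ and $\rho\times e$ with prescribed coefficients. It remains to see that these two forms determine $\rho$, because $d\alpha_i=2\rho_i-\alpha_j\wedge\alpha_k$.

Suppose that a $V$-valued 2-form $\delta$ on $M^*$ satisfies $\delta\times\eta=\delta\times e=0$. For $X\in H$, the form $\gamma=\iota_X\delta$ satisfies $\gamma_j\wedge\eta_k=\gamma_k\wedge\eta_j$. By Cartan's lemma, $\gamma_j=l_j\eta_j$, with $l_j=-l_k$ for all $j\neq k$. Hence $\gamma=0$. The same argument with $e$ in place of $\eta$ gives $\iota_\xi\delta=0$ for $\xi\in V$. So $\delta=0$, which proves the claim.

We now use Cartan's graph method. Consider the hypersurface $\{\theta_M=\theta_N\}$ in the product of the two frame bundles. On it, the nine differences of corresponding forms $e^s,\eta_s,\alpha_s$ satisfy the Frobenius condition. The leaves are locally graphs of maps that preserve the coframes, and these maps descend to the bases. So every point of $M^*$ has a neighbourhood isomorphic to an open subset of $N^*$, by a map carrying $f$ to $f_N$.

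*Global step.* An isometry between connected open subsets of a complete simply connected analytic Riemannian manifold extends uniquely to a global isometry [KN, Ch. VI, Corollary 6.4]. Thus the transition maps between our local isomorphisms extend to isometries of $N$. These preserve $H$ and $f_N$ by analyticity.

By Lemma 2(b), $M^*$ and $N^*$ are simply connected. The monodromy principle therefore gives a local isomorphism $\Psi:M^*\to N^*$ with $f_N\circ\Psi=f$.

Every smooth path $[0,1]\to N^*$ lifts through $\Psi$ from any preimage of its initial point. Indeed, a partial lift has finite length and stays in a set $\{|f|\le1-\varepsilon\}$, which is closed in the complete manifold $M$. So $\Psi$ is a covering, hence a diffeomorphism.

Removing a closed submanifold of codimension four does not change Riemannian distances. Therefore $\Psi$ extends to a distance-preserving bijection $M\to N$. It is smooth by the Myers–Steenrod theorem, and it preserves $H$ and $f$ by continuity. ∎

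**Proof of Theorem A and the Corollary.** By Lemma 4 and §5, either $(M,f)$ is Model I or $w\equiv0$. In the second case, pass to the universal cover.

Model II has $w\equiv0$ and $\tau\equiv0$. By Lemma 6, it is the only simply connected solution in the first alternative of (16).

By §3, Model III is a complete, simply connected, analytic solution. It is not compact, so it is neither Model I nor Model II. It therefore has $w\equiv0$ and satisfies the second alternative of (16). This gives $T\not\equiv0$ and the stated formula for $S=\frac12-\tau$. By Lemma 6, it is the only simply connected solution in that alternative. This proves Theorem A.

The Corollary follows, because $S$ has range $\{2\}$, $\{\frac12\}$ and $[-\frac16,\frac12]$ on the three models, and $w\not\equiv0$ only on Model I. ∎

## 7. Proof of Theorem B

On $S^7$ keep $y=|q|^2$. Define
$$\varphi(y)=1-\sum_{m=1}^6c_my^m,\qquad c_1=\tfrac12,\qquad c_{m+1}=\frac{7m^2+m-2}{(m+1)(7m+4)}\,c_m .$$
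All $c_m$ are positive, so $\varphi''\le0$ on $[0,1]$. The operator $L=1+(2-4y)\partial_y+\frac72y(1-y)\partial_y^2$ satisfies
$$Ly^m=\tfrac12m(7m-3)y^{m-1}-\tfrac12(7m^2+m-2)y^m .$$
The recursion therefore gives $L\varphi=128c_6y^6\ge0$. For $\varepsilon>0$, put $h=e^{\varepsilon\varphi(y)}$ and $g_\varepsilon=g_0/h$.

**The curvature bound.** By (F5), uniformly on $S^7$ as $\varepsilon\to0$,
$$6S_\varepsilon g_\varepsilon+10T_\varepsilon-12g_\varepsilon=\varepsilon\big\{(12\varphi+3\Delta\varphi)g_0+10[\nabla^2\varphi]_0\big\}+O(\varepsilon^2).$$
By (4) and $\varphi''\le0$,
$$\Delta\varphi=4(2-4y)\varphi'+4y(1-y)\varphi'',\qquad[\nabla^2\varphi]_0=\varphi''[dy\otimes dy]_0\ge3y(1-y)\varphi''g_0 .$$
So the expression in braces is at least $12(L\varphi)g_0\ge0$. Hence
$$k_0(g_\varepsilon)\ge12-O(\varepsilon^2).\tag{17}$$

**The eigenvalue.** Let $\mathbb E$ denote the mean over the round sphere. The function $y$ has density $6y(1-y)$ on $[0,1]$. The qc volume form of $g_\varepsilon$ is $h^{-5}$ times that of $g_0$.

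By the symmetry $q\mapsto-q$, the function $\operatorname{Re}q$ has mean zero for this volume. Its square has mean $y/4$ on each level set of $y$. The Rayleigh principle and (4) give
$$\lambda_1(g_\varepsilon)\le\frac{4\,\mathbb E[h^{-4}(1-y)]}{\mathbb E[h^{-5}y]}=4+4\varepsilon\,\mathbb E[(18y-8)\varphi]+O(\varepsilon^2).\tag{18}$$
Put
$$\mu_m=\mathbb E[(18y-8)y^m]=\frac{12(5m+2)}{(m+2)(m+3)(m+4)}.$$
Then $\mu_0=1$, and the other values are as follows.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $c_m$ | $\frac12$ | $\frac3{22}$ | $\frac7{99}$ | $\frac{112}{2475}$ | $\frac{133}{4125}$ | $\frac{11837}{482625}$ |
| $\mu_m$ | $\frac75$ | $\frac65$ | $\frac{34}{35}$ | $\frac{11}{14}$ | $\frac9{14}$ | $\frac8{15}$ |
| lower bound for $c_m\mu_m$ | 0.7 | 0.1636 | 0.0686 | 0.0355 | 0.0207 | 0.0130 |

The last row sums to $1.0014$. Thus
$$\mathbb E[(18y-8)\varphi]=1-\sum_{m=1}^6 c_m\mu_m\le-0.0014.$$
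By (17) and (18), $\lambda_1(g_\varepsilon)<k_0(g_\varepsilon)/3$ for all small $\varepsilon>0$. This proves the first assertion.

**Equality.** The function $k_0(g_\varepsilon)$ is continuous in $\varepsilon$. So is $\lambda_1(g_\varepsilon)>0$, by the min-max principle. By (F5),
$$S_\varepsilon=h\big(2+\tfrac\varepsilon2\Delta\varphi-\varepsilon^2|\nabla\varphi|^2\big).$$
For large $\varepsilon$ this is negative somewhere, and then $k_0(g_\varepsilon)\le6\min S_\varepsilon<0$. By the intermediate value theorem, $\lambda_1(g_\varepsilon)=k_0(g_\varepsilon)/3$ for some $\varepsilon>0$. For that $\varepsilon$,
$$T_\varepsilon=\varepsilon(\varphi''+\varepsilon\varphi'^2)[dy\otimes dy]_0\not\equiv0,$$
because $\varphi''+\varepsilon\varphi'^2$ is a polynomial of degree ten. ∎

**Remark.** We have not used the assertion of [IMV3, Theorem 1.1] that $T=0$ forces $S$ to be constant in dimension seven. In §5 the constancy of $S$ is proved before (F4) is applied. That assertion conflicts with (F5) and (4): the factor $h=1+y$ on $S^7$ gives $\bar T=0$ and $\bar S=6(1-y)/(1+y)$.
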